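\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\MM}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\sB}{\mathsf B}
\newcommand{\sP}{\mathsf P}
\newcommand{\J}{\mathbf J}
\newcommand{\LG}{\mathrm{LG}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ch}{ch}
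\DeclareMathOperator{\gr}{gr}

\title[Lagrangian quasimaps in arbitrary genus]
{Quasimaps and straightening laws for the Lagrangian Grassmannian in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the Drinfel'd compactification of the maps from a smooth projective curve of any genus to the Lagrangian Grassmannian which pull the Pl\"ucker bundle back to a fixed line bundle of large degree. We show that the coordinate ring of a Schubert subvariety has a straightening law on a doset, relative to a linear section of bounded dimension. It is a normal Cohen-Macaulay domain defined by quadrics, and the resolution of its residue field is linear for a number of steps which grows with the degree. Nevertheless, if the genus and the rank are at least three, the coordinate ring of the compactification is not Koszul, so that an absolute straightening law cannot exist.
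\end{abstract}
\maketitle

\section{Introduction}

Drinfel'd's compactification of the space of maps from a curve to a flag variety comes with a projective embedding, so one may ask for its equations and for a basis of its coordinate ring. When the curve is $\P^1$, these questions belong to standard monomial theory. Sottile and Sturmfels~\cite{SS} answered them for the Grassmannian. For the Lagrangian Grassmannian $\LG(n)$, Ruffo~\cite{Ru} proved that the coordinate ring of each Schubert subvariety is an algebra with straightening law on a doset, in the sense of De~Concini and Lakshmibai~\cite{DL}, and deduced that it is Cohen-Macaulay and Koszul. The genus zero theory has since been developed for all flag varieties. See~\cite{BF1,Ka2,Ka3} for the singularities, and~\cite{BF2,FM,Ka1,KNS,Ma} for the coordinate rings and their relation to Weyl modules.

Much less is known in positive genus. The ordinary and Lagrangian Quot schemes are irreducible in large degree~\cite{PR,CCH}, and Campbell~\cite{Ca} resolved the singularities of the relative compactification over the stack of bundles. We know of no earlier description of the coordinate rings. We extend Ruffo's theorem to all curves in a relative form, and we show that its absolute form is false from genus three on.

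Let $C$ be a smooth projective complex curve of genus $g$, let $n\geq2$, and let $Y\subseteq V$ be the affine cone over $\LG(n)\subseteq\P V$. For a line bundle $L$, let
\[
Q(L)\subseteq\P\bigl(H^0(C,L)\otimes V\bigr)
\]
be the reduced scheme of sections with values in $Y$, and $R$ its coordinate ring. We will see that in large degree $Q(L)$ is the closure of the space of maps $\varphi:C\to\LG(n)$ with $\varphi^*\cO(1)\cong L$.

The Taylor coefficients $p_\xi$ of a section at a point $o\in C$ are indexed by a doset $\cD$ of pairs $\xi=(\xi^-\leq\xi^+)$ in a poset $\cP$ (Section~\ref{arcs.ssec}). Those of order at most $k$ are indexed by Ruffo's doset $\cD_{k,n}$ on $\cP_{k,n}$. We write $\prec$ for the lexicographic order on $\cD$. For $u\in\cP$, the {\it Schubert variety} $Q^u\subseteq Q(L)$ is the zero set of the $p_\xi$ with $\xi^-\not\geq u$. Let $R^u$ be its reduced coordinate ring.

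\begin{thm}\label{main.thm}
There is a constant $c$, depending only on $n$, such that the following hold whenever $k\geq0$, $r\geq2$, $\deg L\geq k+c(g+r)$, and $u\in\cP_{k,n}$.
\begin{enumerate}
\item For each $w\in\cP_{k,n}$, let $\mathcal B^w$ be a set of forms giving a basis of $\overline R{}^w:=R^w/(p_\xi\mid\xi\in\cD_{k,n})$. Then the products
\[
p_{\xi_1}\dotsb p_{\xi_s}\,b,\qquad
\xi_i\in\cD_{k,n},\quad \xi_{i-1}^+\leq\xi_i^-,\quad b\in\mathcal B^{\xi_s^+},
\]
where $s\geq0$ and $\xi_0^+:=u$, are a basis of $R^u$. If $\xi\in\cD_{k,n}$, $\eta\in\cD$, and $\xi^+\not\leq\eta^-$, then $p_\xi p_\eta$ is a linear combination of such products with $s\geq1$ and $\xi_1\prec\xi$.
\item $R^u$ is a normal Cohen-Macaulay domain.
\item $R^u=R/(p_\xi\mid\xi^-\not\geq u)$, and $\Tor_i^{R^u}(\C,\C)$ is concentrated in degree $i$ for $i\leq r$. In particular, the ideal of $Q(L)$ is generated by quadrics.
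\end{enumerate}
\end{thm}

Each $\overline R{}^w$ is a quotient of the coordinate ring of $Q(L(-(k{+}1)o))$ by linear forms. If $r=2$ and $k$ is as large as the theorem allows, the dimension of this variety is bounded in terms of $g$ and $n$. Thus standard monomials account for all of $R^u$ except a part which does not grow with $\deg L$. Ruffo's theorem says that on $\P^1$ one may continue to $k=\deg L$, where every $\overline R{}^w$ is $\C$. No such improvement is possible in general, even with other coordinates or another doset.

\begin{thm}\label{notkoszul.thm}
There is an absolute constant $c'$ such that $R$ is not Koszul if $n\geq3$, $g\geq3$, and $\deg L\geq c'g^2$. In particular, $R$ is then not an algebra with straightening law on a doset, and the ideal of $Q(L)$ has no quadratic Gr\"obner basis.
\end{thm}

Here straightening laws have their generators in degree one, as in~\cite{Ru}. By Theorem~\ref{main.thm}(3), the first non-linear syzygy of $\C$ appears arbitrarily late, as in the examples of Roos~\cite{Ro}. We do not decide whether $R$ is Koszul for $g=1,2$, and we do not treat small degrees. Ruffo's theorem is used in our proofs, as the local model.

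Section~\ref{prelim.sec} collects the local results, and Section~\ref{sheaf.sec} turns them into sheaves on the symmetric products of $C$. In Section~\ref{vanish.sec} we prove a vanishing theorem for these sheaves. Theorem~\ref{main.thm} is proved in Section~\ref{law.sec}, and Theorem~\ref{notkoszul.thm} in Section~\ref{koszul.sec}.

\section{Preliminaries}\label{prelim.sec}

Let $G=\mathrm{Sp}_{2n}(\C)$, with Lie algebra $\g$, and let $X=\LG(n)$. Index a symplectic basis of $\C^{2n}$ by $\bar n<\dotsb<\bar1<1<\dotsb<n$. Let $\sB$ be the Borel subgroup fixing the flag $\langle e_n\rangle\subseteq\langle e_n,e_{n-1}\rangle\subseteq\dotsb$. Then $V\subseteq\bigwedge^n\C^{2n}$ has highest weight $\omega_n$ and highest weight vector $v=e_1\wedge\dotsb\wedge e_n$. We write $\Gamma^m$ for symmetric tensors of order $m$, and $C^{(m)}$ for the symmetric product. The line bundle $L^{\boxtimes m}$ descends to a line bundle $L^{(m)}$ on $C^{(m)}$.

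\subsection{Spaces of quasimaps}

We will need to twist the target. A {\it symplectic bundle} is a vector bundle $E$ of rank $2n$ on $C$ with a non-degenerate alternating form valued in a line bundle $M$. Let $\cV\subseteq\bigwedge^nE\otimes L$ be the kernel of contraction with the form. It has fiber $V$, contains a bundle of cones with fiber $Y$, and has slope
\[
d:=\deg L+\tfrac n2\deg M .
\]
Let $Q(E,L)\subseteq\P H^0(\cV)$ be the reduced scheme of sections of the bundle of cones. Its points are the pairs $(\Lambda,D)$ of a Lagrangian subbundle $\Lambda\subseteq E$ and an effective divisor $D$ with $\det\Lambda\otimes L\cong\cO(D)$. For trivial $E$ and $M$, it is $Q(L)$.

\subsection{The straightening law for arcs}\label{arcs.ssec}

The elements of $\cP$ are symbols $\alpha^{(a)}$. Here $a\geq0$ is the {\it level}, and $\alpha=\{\alpha_1<\dotsb<\alpha_n\}$ contains exactly one of $i,\bar\imath$ for each $i$. We have $\alpha^{(a)}\leq\beta^{(b)}$ if $a\leq b$ and $\alpha_i\leq\beta_{i+b-a}$ whenever both sides are defined. This is automatic if $b\geq a+n$. The doset $\cD$ consists of the pairs $\xi^-\leq\xi^+$ with the same level and the same number of barred entries. The elements of level at most $k$ form $\cP_{k,n}$ and $\cD_{k,n}$. Fix a linear extension of $\cP$ along which the level weakly increases, and let $\prec$ be the resulting lexicographic order on $\cD$.

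The pairs of level zero index a basis of $V^*$, the Northeast Pl\"ucker coordinates of~\cite{Ru}. For $\xi$ of level $a$ and $f\in V[[z]]$, let $p_\xi(f)$ be the coefficient of $z^a$ in the corresponding coordinate. Let $Y_\infty\subseteq V[[z]]$ be the space of arcs in $Y$, and $Y^u_\infty$ the zero set of the $p_\xi$ with $\xi^-\not\geq u$. Denote their reduced coordinate rings by $A$ and $A^u$. A monomial $p_{\xi_1}\dotsb p_{\xi_s}$ is {\it standard} if $\xi_{i-1}^+\leq\xi_i^-$ for $1<i\leq s$.

The Iwahori subgroup is the preimage of $\sB$ in $G[[z]]$. Its orbits on non-zero arcs are those of the $z^ae_\alpha$, and the order on $\cP$ describes their closures. Thus $Y_\infty^u$ is the closure of the orbit indexed by $u$. Note that $Y_\infty^{\alpha^{(a)}}=z^aY_\infty^{\alpha^{(0)}}$. For $u=\alpha^{(0)}$, let $X^u\subseteq X$ be the closure of $\sB[e_\alpha]$.

\begin{prop}[Ruffo~\cite{Ru}]\label{ruffo.prop}
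\begin{enumerate}
\item $A^u=A/(p_\xi\mid\xi^-\not\geq u)$, and the standard monomials with $\xi_1^-\geq u$ are a basis of $A^u$.
\item If $\xi^+\not\leq\eta^-$, then $p_\xi p_\eta$ is a linear combination of standard monomials with $\xi_1\prec\xi$.
\item $A^u$ is Koszul, that is, $\Tor_i^{A^u}(\C,\C)$ is concentrated in degree $i$ for all $i$.
\end{enumerate}
\end{prop}

Ruffo proves this for the polynomial arcs of degree at most $d$. To pass to the limit, grade the rings a second time by level. His basis shows that they are independent of $d$ in levels at most $d$. Polynomial arcs are dense in $Y_\infty^u$, because $G[z]\to G(\C[z]/z^j)$ is surjective. Hence his rings agree with $A^u$ in any bounded range of levels once $d$ is large.

\subsection{Weyl modules}

Let $\mathsf A$ be a commutative $\C$-algebra and $m\geq1$. The {\it global Weyl module} $W_{\mathsf A}$ is the universal $\g\otimes\mathsf A$-module which is locally finite over $\g$ and generated by a vector of weight $m\omega_n$ killed by $\mathfrak n^+\otimes\mathsf A$. Sending the generator to $v^{\otimes m}$ defines a map
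\begin{equation}\label{weyl.eqn}
W_{\mathsf A}\longrightarrow\Gamma^m(V\otimes\mathsf A).
\end{equation}

\begin{prop}\label{weyl.prop}
If $\mathsf A$ is the coordinate ring of a smooth affine curve, then $W_{\mathsf A}$ is a projective $\Gamma^m\mathsf A$-module and~\eqref{weyl.eqn} is injective. The map is also injective for the function field $\mathsf A=\C(C)$.
\end{prop}

\begin{proof}
By~\cite[Sections 4 and 6]{CFK}, $W_{\mathsf A}$ is a finitely generated module over its highest weight algebra, which is $\Gamma^m\mathsf A$. The map~\eqref{weyl.eqn} is linear over this algebra. A fiber of $W_{\mathsf A}$ is finite-dimensional, so it is a module over $\g\otimes\mathsf A/I$ for an ideal $I$ of finite codimension. Since $\mathsf A/I$ is a quotient of $\C[z]$, the fiber is a quotient of a local Weyl module of $\g[z]$ of highest weight $m\omega_n$. These have dimension $(\dim V)^m$ by~\cite{Na}. At $m$ distinct points, the fiber maps onto the irreducible module $V^{\otimes m}$. Hence $W_{\mathsf A}$ is locally free, and~\eqref{weyl.eqn} is generically bijective and so injective. The last statement follows by a direct limit.
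\end{proof}

Let $u'<u$ be elements of level zero exchanged by a simple reflection, with minimal parabolic subgroup $\sP\supseteq\sB$. Write $\Ind$ for induction from $\sB$ to $\sP$. Then
\begin{equation}\label{demazure.eqn}
\Ind(A^u_m)=A^{u'}_m,\qquad R^1\Ind(A^u_m)=0 .
\end{equation}
Indeed, $R^1\Ind$ vanishes on any quotient of a $\sP$-module. The map $A^{u'}_m\to\Ind(A^u_m)$ is injective, as $\sP Y^u_\infty$ is dense in $Y^{u'}_\infty$. By Proposition~\ref{weyl.prop}, the graded dual of $A^u_m$ is the Demazure submodule of $W_{\C[z]}$ generated under the Iwahori algebra by the extremal vector indexed by $u$. Kato~\cite[Theorem A(3)]{Ka1} proved that the Demazure operator takes the character of this module to that of the module for $u'$. So the injection is bijective.

\section{Sheaves on symmetric products}\label{sheaf.sec}

We realize the duals of our rings by symmetric tensors with conditions along the diagonals, an idea of Feigin and Stoyanovsky~\cite{FS}.

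Let $\Gamma^m\cV$ be the bundle on $C^{(m)}$ whose sections over $U^{(m)}$ are $\Gamma^m(\cV(U))$, for $U\subseteq C$ affine. Let $\W_m(U^{(m)})$ be the span of the $f^{\otimes m}$, where $f$ runs over the sections of the bundle of cones over $U$. The functions $a^{\otimes m}$, $a\in\cO(U)$, span $\cO(U^{(m)})$, so this is a submodule. Inverting $a$ localizes it at $a^{\otimes m}$. We therefore obtain a coherent subsheaf
\[
\W_m=\W_m(E,L)\subseteq\Gamma^m\cV,\qquad \W_m(E,L)=\W_m(E,\cO)\otimes L^{(m)} .
\]
When $E$ is trivial, fix a coordinate $z$ and a trivialization of $L$ at $o$. Define $\W^u_m\subseteq\W_m$ in the same way, requiring that the germ of $f$ lie in $Y^u_\infty$ if $o\in U$. Statements in this section about $\W^u_m$ hold also for $\W_m$ with $E$ arbitrary.

\begin{lemma}\label{local.lem}
The completion of $\W^u_m$ at $\sum m_ix_i$, with the $x_i$ distinct, is the dual of $\bigotimes_iA^{u_i}_{m_i}$. Here $A^{u_i}$ means $A^u$ if $x_i=o$ and $A$ otherwise. In particular, $\W_m$ is locally free.
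\end{lemma}

\begin{proof}
Trivialize the bundles near the $x_i$. The completion is the closed span of the $\bigotimes_if_i^{\otimes m_i}$, where the $f_i$ are the germs of one rational section. It suffices to approximate any tuple of arcs by such germs, within their Iwahori orbits. Write the arcs as $z_i^{a_i}g_iv$ with $g_i\in G[[z_i]]$, and apply weak approximation for the rational group $\C^*\times G$ over $\C(C)$. Local freeness now follows from Proposition~\ref{weyl.prop} for $\C[z]$.
\end{proof}

The maps $f^{\otimes(a+b)}\mapsto f^{\otimes a}\otimes f^{\otimes b}$ make
\[
B:=\bigoplus_m H^0(\W_m)^*\qquad\text{and}\qquad B^u:=\bigoplus_m H^0(\W^u_m)^*
\]
quotient algebras of the polynomial ring on $H^0(\cV)$. By Lemma~\ref{local.lem} and Proposition~\ref{ruffo.prop}(1), $\W^u_m$ consists of the sections of $\W_m$ killed by contraction with the $p_\xi$, $\xi^-\not\geq u$. Hence
\begin{equation}\label{linear.eqn}
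B^u=B/(p_\xi\mid\xi^-\not\geq u).
\end{equation}

\begin{lemma}\label{bar.lem}
\begin{enumerate}
\item If $H^j(\W^u_a)=0$ for $1\leq j\leq r$ and all $a$, then $\Tor_i^{B^u}(\C,\C)$ is concentrated in degree $i$ for $i\leq r+2$.
\item If $B$ is Koszul and $\W_a$ has no higher cohomology for $a<m$, then $H^j(\W_m)=0$ for $1\leq j\leq m-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form the cobar complex $\mathcal C^1\to\dotsb\to\mathcal C^m$ on $C^{(m)}$. Its term $\mathcal C^i$ is the sum of the direct images of $\W^u_{a_1}\boxtimes\dotsb\boxtimes\W^u_{a_i}$ over positive integers $a_1+\dotsb+a_i=m$. Its completion at $\sum m_lx_l$ is dual to the part of multidegree $(m_l)$ of the bar complex of the Koszul algebra $\bigotimes_lA^{u_l}$. So $\mathcal C^\bullet$ is exact in degrees less than $m$. The spectral sequence $E_1^{ij}=H^j(\mathcal C^i)$ thus converges to zero for $i+j<m$. Moreover, $E_2^{i0}$ is dual to $\Tor_i^{B^u}(\C,\C)_m$.

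The higher differentials into the position $(i,0)$ come from the rows $1\leq j\leq i-2$. With the K\"unneth formula, this gives (1). In (2), the only non-zero terms with $j>0$ are $E_1^{1j}=H^j(\W_m)$. For $j\leq m-3$ such a term must inject into $E_2^{j+2,0}$, which is zero.
\end{proof}

\section{Singularities and vanishing theorems}\label{vanish.sec}

Fix an integer $t\geq\max(g,2)$. Call $E$ {\it $t$-bounded} if its subbundles have slope at most $\frac12\deg M+t$. We write $O(t)$ for a quantity bounded by $t$ times a constant depending only on $n$. We say that $d$ is {\it large} if it exceeds a suitable such multiple of $t$. In this section $E$ is $t$-bounded and $d$ is large, so that $H^1(\cV)=0$. We let $\Pi=x_1+\dotsb+x_N$ be a reduced divisor with $0\leq N\leq t$, and put $\Pi_I=\sum_{i\in I}x_i$.

\subsection{A dimension estimate}

For a Lagrangian subbundle $\Lambda$, put $T_\Lambda=S^2\Lambda^*\otimes M$. Let $\widehat T_\Lambda$ be the quotient of $\fsp(E)$ by the endomorphisms which preserve $\Lambda$ and have trace zero on it. This is an extension of $T_\Lambda$ by $\cO$, whose connecting map $H^0(T_\Lambda)\to H^1(\cO)$ is the derivative of $\Lambda\mapsto\det\Lambda$.

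Call $\Lambda$ {\it free} if $H^1(\widehat T_\Lambda(-\Pi))=0$. At a free point the scheme of Lagrangian subbundles is smooth of dimension $\chi(T_\Lambda)$. Its map to $\Pic C\times\prod\LG(E_{x_i})$ is smooth there as well. Hence the free $\Lambda$ with $\det\Lambda\cong L^{-1}$ form a smooth scheme $Q^\circ$ of dimension
\[
\varepsilon:=(n+1)d+\tbinom{n+1}2(1-g)-g ,
\]
whose points are an open subset of $Q(E,L)$. For each $i$, let $\sigma_i$ be a linear form on $\cV_{x_i}$ cutting out a Schubert divisor of $\LG(E_{x_i})$.

\begin{lemma}\label{dim.lem}
$Q(E,L)$ is not empty. For each $I$, the locus in $Q(E,L)\setminus Q^\circ$ where $\sigma_i(f(x_i))=0$ for all $i\in I$ has dimension at most $\varepsilon-|I|-2$.
\end{lemma}

\begin{proof}
Normalize the degrees of subquotients of $E$ by a formal twist with $M^{-1/2}$. Put $e=-\deg\Lambda$, so that $\deg T_\Lambda=(n+1)e$ and $\deg D=d-e$. By Riemann--Roch, $E$ has a line subbundle $F$ of degree at least $-g$. Passing to $F^\perp/F$ and repeating, we find $\Lambda$ with $e\leq ng$. Then $\det\Lambda\otimes L$ has a section, which gives a point of $Q(E,L)$.

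The pairs $(\Lambda,D)$ with $\Lambda$ free and $\deg D=k\geq1$ form a scheme of dimension $\varepsilon-nk$, smooth over $C^{(k)}\times\prod\LG(E_{x_i})$. The $i$th condition says that $x_i\in D$ or that $\Lambda_{x_i}$ lies in the Schubert divisor. So the conditions lower the dimension by $|I|$.

Suppose that $\Lambda$ is not free. By Serre duality, there is a non-zero $\phi\in H^0(\fsp(E)\otimes K_C(\Pi))$ acting on $\Lambda$ by a scalar $\kappa\in H^0(K_C(\Pi))$. It acts on $E/\Lambda$ by $-\kappa$, so $\Lambda$ contains the saturation $F$ of the image of $\phi+\kappa$. Here $F\neq0$ because $\phi$ has trace zero. The pairs $(\phi,\kappa)$ depend on $O(t)$ parameters, and we fix one.

Since $F$ is generically generated by $E\otimes K_C^{-1}(-\Pi)$, we have $\deg F=O(t)$. Thus $F^\perp/F$ is $O(t)$-bounded, of rank $2n'<2n$. The bundle $T_{\Lambda/F}$ is a quotient of $\fsp(F^\perp/F)$, so $h^1(T_{\Lambda/F})=O(t)$. As $e\geq-nt$, we get
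\[
h^0(T_{\Lambda/F})\leq(n'+1)e+O(t)\leq ne+O(t).
\]
Such pairs $(\Lambda,D)$ therefore depend on at most $ne+(d-e)+O(t)\leq nd+O(t)$ parameters. This is less than $\varepsilon-N-2$ for large $d$.
\end{proof}

\subsection{Versal families}

For a fixed bundle, the space of stable maps may have components of excess dimension, so we let the bundle vary. Let $\cE$ be a family of $t$-bounded $M$-valued symplectic bundles over a smooth variety $S$. Assume that it is {\it versal}: $T_sS\to H^1(\fsp(E_s))$ is surjective for all $s$. Let $\cQ$ be the reduced union of the $Q(E_s,L)$, with normalization $q:\widetilde\cQ\to S$ and hyperplane class $H$. Write $\mathrm{pr}:C\times S\to S$ for the projection.

The next proof combines Campbell's resolution~\cite{Ca} with a computation of discrepancies in the manner of Braverman and Finkelberg~\cite{BF1}.

\begin{prop}\label{fano.prop}
The map $\widetilde\cQ\to\cQ$ is bijective, $\widetilde\cQ$ is Kawamata log terminal, and
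\begin{equation}\label{can.eqn}
K_{\widetilde\cQ}\sim_{\mathbb Q}-\bigl(d-(n+1)(g-1)\bigr)H+q^*\bigl(K_S-\tfrac{n+2}2\,\mathrm{pr}_*\ch_2\cE\bigr).
\end{equation}
The map $q$ is flat. Its fibers are the normalizations $\widetilde Q(E_s,L)$, and they are Cohen-Macaulay of pure dimension $\varepsilon$.
\end{prop}

\begin{proof}
Let $\mathfrak M$ be the stack of nodal curves $\widetilde C$ of genus $g$ with a map $\rho:\widetilde C\to C$ of degree one. It is smooth, with normal crossings boundary~\cite[Propositions 2.4.1 and 4.4.1]{Ca}. Let $\cG'$ be the stack of triples $(s,\widetilde C,\Lambda)$, where $\Lambda\subseteq\rho^*E_s$ is Lagrangian of degree $-\deg L$ and defines a stable map. It is Deligne--Mumford and proper over $S$. The composite
\begin{equation}\label{obs.eqn}
T_sS\to H^1(C,\fsp(E_s))=H^1(\widetilde C,\rho^*\fsp(E_s))\to H^1(\widetilde C,\widehat T_\Lambda)
\end{equation}
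is surjective. So is the induced map to $H^1(T_\Lambda)$, and hence $\cG'$ is smooth over $\mathfrak M$.

On $C\times\cG'$, the line bundle $\det\Lambda$ and its map to $\bigwedge^n\cE$ are defined outside codimension two, so they extend. At a point where trees of degrees $k_i$ are attached at $y_i\in C$, the extension is $\det\Lambda|_C(-\sum k_iy_i)\to\bigwedge^nE_s$. (This is shown in~\cite[Section 3]{Ca}, by an argument which involves only the one line subbundle.) We obtain a map $\cG'\to\mathfrak M\times\Pic C$, which is smooth by~\eqref{obs.eqn}.

The fiber $\cG$ over $L^{-1}$ is smooth and maps onto $\cQ$. Its fiber over $(\Lambda,\sum k_iy_i)$ is a product of fibers of the evaluation maps $\overline M_{0,1}(X,k_i)\to X$. These are connected, because $\overline M_{0,1}(X,k_i)$ is connected~\cite{KP} and $X$ is homogeneous with connected stabilizer. Hence $\widetilde\cQ\to\cQ$ is bijective. They have dimension $k_i(n+1)-2>0$. So $\cG\to\widetilde\cQ$ contracts the boundary, and it is an isomorphism elsewhere.

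To compute $K_\cG$ we may discard the curves with more than one node. Let $D_k\subseteq\cG$ be the divisor where a bubble of degree $k$ appears. The universal curve $\pi$ is then a blow-up of $C\times\cG$, with exceptional divisor $\Xi_k$ over $D_k$ and $\pi_*\Xi_k^2=-D_k$. Put $\eta=-c_1(\Lambda\otimes M^{-1/2})$. It is the sum of $H-\sum k\,\Xi_k$ and a class of degree $d$ on $C$. Also $\omega_\pi=K_C+\sum\Xi_k$. Thus
\[
\pi_*\eta^2=2dH-\sum k^2D_k,\qquad \pi_*(\eta\,\omega_\pi)=(2g-2)H+\sum kD_k .
\]
We have $c_1(T_\Lambda)=(n+1)\eta$ and $\ch_2T_\Lambda=\frac12\eta^2+\frac{n+2}2\ch_2\cE$. Near the boundary, $\mathfrak M$ has a chart $(x,y)$ given by blowing up the ideal $(z-x,y)$. The fibers of this chart over $\mathfrak M$ are generated by the vector fields $y\partial_x$ and $y\partial_y$, so $K_{\mathfrak M}$ pulls back to $-2\sum D_k$. The tangent complex of $\cG'$ over $S\times\mathfrak M$ is $R\pi_*T_\Lambda$. By Grothendieck--Riemann--Roch,
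\[
K_{\cG/S}=-\pi_*\bigl(\ch_2T_\Lambda-\tfrac12c_1(T_\Lambda)\,\omega_\pi\bigr)-2\sum D_k .
\]
It follows that $K_\cG$ is the pullback of the right side of~\eqref{can.eqn} plus
\[
\sum_k\Bigl(\frac{k(k+n+1)}2-2\Bigr)D_k .
\]
This divisor is exceptional, which proves~\eqref{can.eqn}. It is effective, and the coarse space of $\cG$ with its branch divisor is a Kawamata log terminal pair. Hence $\widetilde\cQ$ is Kawamata log terminal. In particular it has rational singularities and is Cohen-Macaulay.

Finally, $\widetilde\cQ$ has pure dimension $\dim S+\varepsilon$. By Lemma~\ref{dim.lem} with $N=0$, the fibers of $q$ have dimension at most $\varepsilon$. So $q$ is flat with Cohen-Macaulay fibers. Each fiber contains $Q^\circ$ as a smooth open subscheme with complement of codimension at least two, and is therefore normal.
\end{proof}

The stack of symplectic bundles is smooth, so every $t$-bounded $E$ belongs to such a family. Since $\widetilde Q(E,L)\to Q(E,L)$ is finite and bijective, any morphism from a normal variety to $Q(E,L)$ lifts uniquely to $\widetilde Q(E,L)$.

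\subsection{Adding base points}

Put $F_m(L):=H^0(\widetilde Q(E,L),\cO(m))$. By the lifting property, the inclusions $Q(E,L)\subseteq Q(E,L(x))$ induce maps $F_m(L)^*\to F_m(L(x))^*$.

\begin{prop}\label{cube.prop}
For $m\geq0$, the sheaf $\cO(m)$ on $\widetilde Q(E,L)$ has no higher cohomology, and the complex
\[
0\to F_m(L)^*\to\bigoplus_{|I|=1}F_m(L(\Pi_I))^*\to\bigoplus_{|I|=2}F_m(L(\Pi_I))^*\to\dotsb\to F_m(L(\Pi))^*\to0
\]
is exact except at its last term.
\end{prop}

\begin{proof}
Choose a smooth affine $S$ with a point $0$ and a family of $t$-bounded bundles trivialized along $\Pi$, such that $E_0=E$ and $T_sS\to H^1(\fsp(E_s)(-\Pi))$ is always surjective. For $\lambda=(\lambda_i)\in X^N$, form the Hecke modification
\begin{equation}\label{hecke.eqn}
E_{s,\lambda}:=\ker\Bigl(E_s\to\bigoplus_i(E_s)_{x_i}/\lambda_i\Bigr).
\end{equation}
It is a $2t$-bounded symplectic bundle with values in $M(-\Pi)$. The inclusion $\fsp(E_s)(-\Pi)\subseteq\fsp(E_{s,\lambda})$ is surjective on $H^1$, so this family is versal even when $\lambda$ is fixed. Let $\mathcal Z\to S\times X^N$ be the space which Proposition~\ref{fano.prop} attaches to it and to $L(\Pi)$. Let $Z$ be the fiber over $0\in S$.

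Let $h_i$ be the hyperplane class of the $i$th factor $X$. The modification changes $\mathrm{pr}_*\ch_2$ by $-\sum h_i$, and $K_{X^N}=-(n+1)\sum h_i$. So, modulo classes from $S$,
\[
-K_{\mathcal Z}=aH+\tfrac n2\sum h_i,\qquad a=d+N-\tfrac{nN}2-(n+1)(g-1)>N .
\]
Every combination of $H$ and all the $h_i$ with positive coefficients is ample over $S$. Apply relative Kawamata--Viehweg vanishing~\cite[Theorem 1-2-5]{KMM} to the flat family $\mathcal Z\to S$, and then cohomology and base change. We obtain
\begin{equation}\label{kv.eqn}
H^{>0}\Bigl(Z,\ mH-\sum_{i\in I}(H-h_i)\Bigr)=0\qquad\text{for all $I$ and all $m\geq0$.}
\end{equation}
The case $N=0$ is the first assertion.

The points of $Z$ are the $(f,\lambda)$, where $f=(\Lambda,D)\in Q(E,L(\Pi))$ and
\begin{equation}\label{incid.eqn}
\dim(\Lambda_{x_i}\cap\lambda_i)\geq n-\operatorname{mult}_{x_i}D\qquad\text{for all }i .
\end{equation}
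The value $f(x_i)$ lies in the line given by $\det\lambda_i$, so it defines a section $\sigma_i$ of $H-h_i$. The fiber of $E_{0,\lambda}$ at $x_i$ maps onto $\lambda_i$ with Lagrangian kernel. Thus, for fixed $\lambda$, the $\sigma_i$ are as in Lemma~\ref{dim.lem} for the bundle $E_{0,\lambda}$.

Let $Z_I$ be the zero scheme of the $\sigma_i$, $i\in I$. Consider a fiber of $Z\to X^N$, which is Cohen-Macaulay. On its open set $Q^\circ$, the scheme $Z_I$ is the preimage of a product of Schubert varieties under a smooth map, so it is normal of codimension $|I|$. By Lemma~\ref{dim.lem}, the rest of $Z_I$ has codimension at least $|I|+2$ in the fiber. Hence the $\sigma_i$ are a regular sequence on each fiber, $Z_I$ is flat over $X^N$ with normal fibers, and $Z_I$ is normal.

By~\eqref{incid.eqn}, $Z_I$ maps onto $\widetilde Q(E,L(\Pi-\Pi_I))$, and the fibers are products of Schubert varieties. They are connected, so $H^0(Z_I,mH)=F_m(L(\Pi-\Pi_I))$. By~\eqref{kv.eqn} and the Koszul resolutions of the $\cO_{Z_I}$, every term of the exact complex
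\[
0\to\cO_Z\Bigl(-\sum_i(H-h_i)\Bigr)\to\cO_Z\to\bigoplus_{|I|=1}\cO_{Z_I}\to\dotsb\to\cO_{Z_{\{1,\dotsc,N\}}}\to0
\]
is acyclic after twisting by $mH$. Take global sections and dualize.
\end{proof}

\subsection{Projective normality}

\begin{thm}\label{normal.thm}
The coordinate ring of $Q(E,L)$ is a normal domain, equal to both $\bigoplus_mF_m(L)$ and $B$. Moreover, $H^j(\W_m)=0$ for $1\leq j\leq t-2$ and all $m$.
\end{thm}

\begin{proof}
As in~\cite{BF2}, we compare the limit over all degrees with a Weyl module. Trivialize the bundles over $\K=\C(C)$, and let $\MM=\varinjlim_DF_m(L(D))^*$ over all effective divisors $D$. By Proposition~\ref{cube.prop} with $N=1$, the space $F_m(L)^*$ injects into $\MM$. The latter is spanned by the evaluations $\delta_f$ at the points $f\in Y(\K)\setminus0$. The group $G(\K)$ is generated by its root subgroups $x_\alpha(\K)$ and is transitive on these points. By the lifting property it acts on $\MM$, and algebraic families of elements with bounded poles act algebraically.

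If $m=0$, the root subgroups act trivially, so $\dim\MM=1$. Thus $\widetilde Q(E,L)$ is connected, and $\bigoplus_mF_m(L)$ is a normal domain.

Let $m\geq1$, and let $e_\alpha(a)$ be the derivative at $s=0$ of the action of $x_\alpha(sa)$. Then $\MM$ is generated by $\delta_v$ under these operators. They are $\C$-linear in $a\in\K$. For $\alpha+\beta\neq0$, Chevalley's commutator formula shows that $[e_\alpha(a),e_\beta(b)]$ is given by the same formula as in $\g\otimes\K$.

The Lie algebra defined by these relations is an extension of $\g\otimes\K$ by a central ideal of weight zero. Indeed, the Jacobi identity shows that $[e_\alpha(a),e_{-\alpha}(b)]$ acts on $e_\beta(c)$ as it does in $\g\otimes\K$; for $\beta=\pm\alpha$, first write $\beta$ as a sum of two other roots.

We claim that this ideal acts trivially. Taking limits along a regular dominant cocharacter shows that the weight space $\MM_{m\omega_n}$ is spanned by the $\delta_{av}$, $a\in\K^*$. Sections of $\cO(m)$ restrict to polynomials on the finite-dimensional subspaces of $\K v$. So the map
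\begin{equation}\label{comp.eqn}
\MM\to\Gamma^m(V\otimes\K),\qquad\delta_f\mapsto f^{\otimes m},
\end{equation}
is injective on this weight space. The central ideal therefore kills $\delta_v$, and hence $\MM$.

Thus $\MM$ is a quotient of $W_\K$, and~\eqref{comp.eqn} is injective by Proposition~\ref{weyl.prop}. This means that every element of $F_m(L)$ is a polynomial. So $\bigoplus_mF_m(L)$ is the coordinate ring.

Now take $N=t$. Proposition~\ref{cube.prop} remains true with $k\Pi_I$ in place of $\Pi_I$. Indeed, in the derived category the new complex is an iterated extension of $k^N$ complexes of the original kind, for line bundles of degree at least $\deg L$. Let $k\to\infty$. Since~\eqref{comp.eqn} is injective, the term indexed by $I\neq\emptyset$ becomes $\W_m((C\setminus\Pi_I)^{(m)})$. So the \v Cech complex of $\W_m$ for the affine sets $(C\setminus x_i)^{(m)}$ has cohomology $F_m(L)^*$ in degree zero, and none in degrees $1,\dotsc,t-2$. The complement of their union is empty or has codimension $t$, and $\W_m$ is locally free. Hence this complex computes $H^j(\W_m)$ for $j\leq t-2$.
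\end{proof}

\section{The straightening law}\label{law.sec}

From now on $E$ is trivial. In this section we take $t=g+r+\dim X+2$, so that $d$ is large when it exceeds a constant multiple of $g+r$.

\subsection{Schubert varieties}

We follow the classical induction along a Bott--Samelson resolution. It starts from the Schubert variety of a point, which is itself a space of quasimaps.

\begin{thm}\label{schubert.thm}
Let $u\in\cP$ have level $a$, with $d-a$ large. Then $B^u=R^u$ is a normal Cohen-Macaulay domain, and $H^j(\W^u_m)=0$ for $1\leq j\leq r$ and all $m$.
\end{thm}

\begin{proof}
Replacing $L$ by $L(-ao)$, we may assume that $a=0$. Let $u_0=\{1,\dotsc,n\}^{(0)}$, and let $E'$ be the modification~\eqref{hecke.eqn} of $E$ at $o$ along $\langle e_1,\dotsc,e_n\rangle$. We have $\beta^{(b)}\geq u_0$ exactly when $\beta$ has at most $b$ barred entries. Thus $Q^{u_0}=Q(E',L)$ and $\W^{u_0}_m=\W_m(E',L)$. By Theorem~\ref{normal.thm}, $B^{u_0}$ is a normal domain and $H^j(\W^{u_0}_m)=0$ for $1\leq j\leq t-2$.

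Any element of level zero is reached from $u_0$ by at most $\dim X$ steps $u'<u$ as in~\eqref{demazure.eqn}. Consider one step. Let $\mathcal F$ be the sheaf on $\sP/\sB\times C^{(m)}$ induced from the $\sB$-equivariant sheaf $\W^u_m$, twisted by the canonical bundle of $\sP/\sB=\P^1$. The natural map from its derived direct image on $C^{(m)}$ to $\W^{u'}_m[-1]$ is an isomorphism. This may be checked on completions. There it follows from Lemma~\ref{local.lem}, \eqref{demazure.eqn}, and Serre duality on $\P^1$, since the tensor factors at points other than $o$ are $G$-modules. The Leray spectral sequence of the other projection now gives exact sequences
\[
0\to R^1\Ind\bigl(H^{j+1}(\W^u_m)^*\bigr)\to H^j(\W^{u'}_m)^*\to\Ind\bigl(H^j(\W^u_m)^*\bigr)\to0 .
\]
So the range of vanishing shrinks by at most one at each step, and $B^{u'}=\Ind B^u$. This is the ring of functions on the normal variety $\sP\times^\sB\operatorname{Spec}B^u$, hence a normal domain. By~\eqref{linear.eqn} and Theorem~\ref{normal.thm}, we conclude that $B^u=R^u$ for every $u$.

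It remains to prove the Cohen-Macaulay property. Let $\sP_1,\dotsc,\sP_l$ be the parabolic subgroups in the steps from $u_0$ to $u$. Let $\Sigma\to X^u$ be the corresponding Bott--Samelson resolution, and put
\[
Z^u:=\sP_l\times^\sB\dotsb\times^\sB\sP_1\times^\sB Q^{u_0}\xrightarrow{\ \phi\ }Q^u .
\]
The map $\phi$ is birational, since a general $f$ does not vanish at $o$ and $f(o)$ determines the point of $\Sigma$. The functor $R^1\Ind$ vanishes on each $B^w_m$, a quotient of the $G$-module $B_m$. With Proposition~\ref{cube.prop} for $E'$, this gives $R\Gamma(Z^u,\phi^*\cO(m))=B^u_m$ for $m\geq0$. Taking $m$ large shows that $R\phi_*\cO=\cO$. Thus it suffices to prove that $H^i(Z^u,\phi^*\cO(-m))=0$ for $m>0$ and $i<\dim Z^u$.

Pull the family~\eqref{hecke.eqn}, for $\Pi=o$, back to $S\times\Sigma$. It remains versal. Proposition~\ref{fano.prop}, applied with the line bundle $L$, gives a flat Cohen-Macaulay family over $S$ with special fiber $Z^u$, whose total space has rational singularities. After shrinking $S$, the class $H$ is nef and big on the fibers. By Kawamata--Viehweg vanishing on a resolution, the higher direct images of $\omega(mH)$ vanish. The relative dualizing sheaf is flat and commutes with base change, so $H^{>0}(Z^u,\omega_{Z^u}(mH))=0$. Serre duality finishes the proof.
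\end{proof}

In particular, for $u$ of level zero, $Q^u$ is the closure of the space of maps $\varphi$ with $\varphi^*\cO(1)\cong L$ and $\varphi(o)\in X^u$. Its dimension is $\varepsilon-\operatorname{codim}X^u$.

\subsection{Proof of Theorem~\ref{main.thm}}

Choose $c$ so that Theorem~\ref{schubert.thm} applies to all elements of level at most $k+n$. It gives (2). Together with~\eqref{linear.eqn} and Lemma~\ref{bar.lem}(1), it also gives (3).

For (1), list as $\zeta_1\prec\dotsb\prec\zeta_l$ the elements $\zeta\in\cD$ of level less than $k+n$ with $\zeta^-\geq u$. Let $I_i\subseteq A^u$ be the ideal generated by $p_{\zeta_1},\dotsc,p_{\zeta_i}$. By Proposition~\ref{ruffo.prop} and induction on $i$, this ideal is spanned by the standard monomials whose first factor is one of its generators. Multiplication by $p_{\zeta_i}$ therefore induces an isomorphism
\begin{equation}\label{pieri.eqn}
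A^{\zeta_i^+}(-1)\xrightarrow{\ \sim\ }I_i/I_{i-1} .
\end{equation}

Let $\W^{(i)}_m\subseteq\W^u_m$ consist of the sections killed by contraction with $p_{\zeta_1},\dotsc,p_{\zeta_i}$. The lower Taylor coefficients of the coordinate underlying $p_{\zeta_i}$ kill $\W^{(i-1)}_m$. So contraction with $p_{\zeta_i}$ is an $\cO$-linear map from this sheaf to a sheaf on the divisor $o+C^{(m-1)}$. By~\eqref{pieri.eqn} and Lemma~\ref{local.lem}, we obtain exact sequences
\[
0\to\W^{(i)}_m\to\W^{(i-1)}_m\to\W^{\zeta_i^+}_{m-1}\to0 .
\]
The last subsheaf $\W^{(l)}_m$ is $\W^w_m$, where $w$ is the least element of level $k+n$. By Theorem~\ref{schubert.thm} and descending induction, $H^1(\W^{(i)}_m)=0$ for all $i$. The sequences are thus exact on global sections. Dualizing, multiplication by $p_{\zeta_i}$ induces an isomorphism
\[
R^{\zeta_i^+}(-1)\xrightarrow{\ \sim\ }I_iR^u/I_{i-1}R^u .
\]
The $\zeta_i$ of level at most $k$ come first in our list. Hence $R^u$ has a basis consisting of $\mathcal B^u$ and, for each such $\zeta_i$, the products of $p_{\zeta_i}$ with lifts of a basis of $R^{\zeta_i^+}$. Induction on the degree gives the basis in (1). It also shows that $I_iR^u$ is spanned by the basis elements with $\xi_1\preceq\zeta_i$. The straightening relations then follow from Proposition~\ref{ruffo.prop}(2).\qed

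\section{Failure of the Koszul property}\label{koszul.sec}

The inclusion $\LG(3)\subseteq\LG(n)$ given by adding $\langle e_4,\dotsc,e_n\rangle$ induces an inclusion of cones. It is split by a linear projection of cones, the limit under a one-parameter subgroup of $\C^*\times G$. So the ring $R$ for $n=3$ is a graded algebra retract of the ring for any $n\geq3$. A retract of a Koszul algebra is Koszul, since its $\Tor(\C,\C)$ is a direct summand. We may therefore assume that $n=3$.

Let $g\geq3$ and $d\geq c'g^2$, where $c'$ is sufficiently large, and put $\chi=d+1-g$. By Theorem~\ref{normal.thm} with $t=28g+2$, we have $R=B$, and $\W_m$ has no higher cohomology for $m\leq28g$. We will show that $\W_{2\chi}$ violates Lemma~\ref{bar.lem}(2). On a product of symmetric powers of $C$, we write $\Delta(D,D')$ for the divisor where $D$ meets $D'$.

\subsection{A filtration by line bundles}

\begin{lemma}\label{split.lem}
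Let $\mathcal H$ be the scheme of effective divisors $D_1,\dotsc,D_s$ and $D'\leq\sum D_i$, of fixed degrees. Then $\cO_{\mathcal H}$ has a filtration by ideals with the following quotients. For each choice of degrees $\deg D_i'$ there is one, the direct image of $\cO(-\sum_{i<j}\Delta(D_i',D_j''))$ from the space of decompositions $D_i=D_i'+D_i''$ with $D'=\sum D_i'$.
\end{lemma}

\begin{proof}
We filter by vanishing on successive irreducible components. The claim may be checked after completing at a point $(D_1,\dotsc,D_s)$. A rational function which is \'etale and injective on the support reduces it to the affine line.

There, $\cO(\mathcal H)$ is the $\prod\mathrm{GL}_{\deg D_i}$-equivariant cohomology ring of the Grassmannian of $(\deg D')$-planes in $\bigoplus\C^{\deg D_i}$. The spaces of decompositions correspond in the same way to the fixed components of a regular central cocharacter. Order the Bia\l ynicki-Birula strata so that initial unions are open. For a suitable cocharacter, the normal bundle of a stratum restricts to $\bigoplus_{i<j}\mathrm{Hom}(\mathcal S_i,\C^{\deg D_j}/\mathcal S_j)$, where the $\mathcal S_i$ are tautological. Its Euler class is the product of the resultants of $D_i'$ and $D_j''$, a non-zero-divisor. So the Gysin sequences are short exact, as in~\cite[Section 13]{AB}, and they give the filtration.
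\end{proof}

For a symmetric $3\times3$ matrix $y$, let $f(y)\in Y$ be the Pl\"ucker vector of its graph, with $f(0)=v$. Rename the entries as
\[
y_0=y_{13},\qquad(y_1,\dotsc,y_5)=(y_{11},y_{12},y_{22},y_{23},y_{33}).
\]
There are $14$ minors, including the empty one, whose main diagonal lies on or above that of $y$. They form a basis of $V^*$. In the lexicographic order with $y_{11}>y_{12}>y_{13}>y_{22}>y_{23}>y_{33}$, their leading terms are their diagonal terms $\prod_{e\in I}y_e$. Here $I$ is $\{0\}$ or a subset of $\{1,\dotsc,5\}$ with no two consecutive elements. We call these sets $I$ {\it colors}.

Let $\mu_I\in\mathbb R^6$ have entry $\frac12$ at the rows and columns of the minor of color $I$, and $-\frac12$ at the others. These vectors are distinct, and $|\mu_I|^2=\frac32$. For $I\neq J$, the number
\[
c_{IJ}:=\tfrac12|\mu_I-\mu_J|^2=\tfrac32-(\mu_I,\mu_J)
\]
is a positive integer. The entries $y_1,\dotsc,y_5$ are the consecutive edges of a path through the rows and columns. So if $I,J\neq\{0\}$, then $c_{IJ}$ is the number of maximal runs of consecutive integers in the symmetric difference of $I$ and $J$.

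For $\mathbf m=(m_I)$ with sum $m$, let $C^{\mathbf m}=\prod_IC^{(m_I)}$, with universal divisors $D_I$. We suppress direct images to $C^{(m)}$ from the notation. Over the affine line, filtrations like the following one underlie the character formulas of~\cite{FM,Ma,DFMM}, from which we borrow the use of a toric degeneration.

\begin{prop}\label{filt.prop}
$\W_m$ has a filtration whose quotients are line bundles
\[
\cL_{\mathbf m}=\bigl(\boxtimes_I L^{(m_I)}\bigr)\Bigl(-\sum_{\{I,J\}}k_{IJ}\,\Delta(D_I,D_J)\Bigr)
\]
on the $C^{\mathbf m}$. The sum is over pairs of distinct colors, and $0\leq k_{IJ}\leq c_{IJ}-1$.
\end{prop}

\begin{proof}
We may take $L=\cO$. Our basis gives $\Gamma^m\cV=\bigoplus_{\mathbf m}\cO_{C^{\mathbf m}}$. Define $\nu(\mathbf m)\in\mathbb N^6$ by $\nu_e=\sum_{I\ni e}m_I$, and order these vectors as the monomials $y^\nu$. Filter $\W_m$ by its intersections with $\bigoplus_{\nu(\mathbf m)\geq\nu}\cO_{C^{\mathbf m}}$. The quotients are subsheaves $\gr^\nu\subseteq\bigoplus_{\nu(\mathbf m)=\nu}\cO_{C^{\mathbf m}}$.

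Let $Z_\nu\subseteq C^{(m)}\times\prod C^{(\nu_e)}$ be the scheme of tuples $(D;D^0,\dotsc,D^5)$ obtained by choosing successively
\[
D^0\leq D,\qquad D^1\leq D-D^0,\qquad D^{e+1}\leq D-D^0-D^e\quad(1\leq e\leq4).
\]
It is finite, flat, and generically \'etale over $C^{(m)}$, hence reduced. Its normalization is the union of the $C^{\mathbf m}$ with $\nu(\mathbf m)=\nu$, via $D^e=\sum_{I\ni e}D_I$.

Let $y$ have entries in $\cO(U)$. The part of $f(y)^{\otimes m}$ of multidegree $\nu$ in these entries is a section of $\W_m$. Its component on $C^{\mathbf m}$ is zero if $\nu(\mathbf m)<\nu$, and is the pullback of $\bigotimes_ey_e^{\otimes\nu_e}$ if $\nu(\mathbf m)=\nu$. Hence $\cO_{Z_\nu}\subseteq\gr^\nu$.

We claim that equality holds. As $\cO_{Z_\nu}$ is locally free, it suffices to check this at the generic point of the diagonal. There we compare the colengths of $\W_m$ and $\bigoplus\cO_{Z_\nu}$ in $\Gamma^m\cV$. Each is $14^{m-2}$ times its value for $m=2$, so let $m=2$.

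If $\nu_0>0$, then $Z_\nu$ is smooth. Otherwise it is the $j$-fold fiber power of $C^2\to C^{(2)}$, where $j$ is the number of runs of $1$'s in $\nu_1\dotsb\nu_5$. Its colength in its normalization is $\sum_i\binom ji\lfloor i/2\rfloor$, which is $0,0,1,4$ for $j=0,1,2,3$. Only $10101$ has $j=3$. There are $18$ sequences with $j=2$, namely $15$ binary ones and $20101$, $10201$, $10102$. The total colength is $22$.

On the other hand, $V\otimes V=V_0\oplus V_1\oplus V_2\oplus V_3$, with highest weights $(2,2,2)$, $(2,2,0)$, $(2,0,0)$, $0$ and dimensions $84,90,21,1$. The summand $V_j$ is symmetric for even $j$ and alternating for odd $j$. The $V_j$-component of $f(z_1)\otimes f(z_2)$ is divisible by $(z_1-z_2)^j$. To see this, use $G$ to make $f(z_1)=v$. Then $f(z_2)$ is a multiple of $f(y)$, with $y$ divisible by $z_1-z_2$. A minor of size $i$ contributes to a weight with coordinate sum $6-2i$, which can occur in $V_j$ only if $i\geq j$. These conditions define a subsheaf of colength $21+1=22$. This proves the claim. It also shows that
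\begin{equation}\label{diag.eqn}
\text{$\W_m$ is defined in $\Gamma^m\cV$ by these conditions along the diagonals.}
\end{equation}

Finally, apply Lemma~\ref{split.lem} at each step of the flat tower defining $Z_\nu$. Points of color $\{0\}$ take no part after the first step. The choice of $D^{e+1}$ splits in two each of the other partial colors not containing $e$. It raises $k_{IJ}$ by at most one. It does so only if $I$ and $J$ already differ in $\{1,\dotsc,e\}$, neither contains $e$, and exactly one contains $e+1$. Then $e+1$ begins a run of their symmetric difference other than the first. Hence $k_{IJ}\leq c_{IJ}-1$.
\end{proof}

\begin{lemma}\label{top.lem}
If $28g<m<2\chi$, then $H^j(\W_m)=0$ for $j\geq m-2$.
\end{lemma}

\begin{proof}
By Serre duality, it suffices to show that $K_{C^{\mathbf m}}\otimes\cL_{\mathbf m}^{-1}$ has no cohomology in degrees at most two. Call a color {\it frequent} if $m_I\geq2g$. Then $C^{(m_I)}$ is a $\P^{m_I-g}$-bundle over $\Pic^{m_I}C$. Put $\mu=\sum m_I\mu_I$. The degree of our line bundle on these fibers is
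\[
-\chi-m_I+\sum_{J\neq I}k_{IJ}m_J\ \leq\ -\chi+\sum_J(c_{IJ}-1)m_J\ =\ -\chi+\frac m2-(\mu_I,\mu).
\]
If it is negative for some frequent color, there is no cohomology below degree $m_I-g\geq3$, and we are done.

Suppose not. Write $m=m'+m''$ and $\mu=\mu'+\mu''$, where $m'$ and $\mu'$ are the contributions of the frequent colors. Then $m''\leq28g$. Summing the inequalities with weights $m_I$ gives
\[
\Bigl(\chi-\frac m2\Bigr)(m-28g)\leq-(\mu',\mu'+\mu'')\leq\frac{|\mu''|^2}4\leq\frac38(28g)^2 .
\]
The left side is at least $\frac12(2\chi-28g-1)$. This is impossible when $c'$ is large.
\end{proof}

\subsection{A non-zero cohomology class}

Let $\J$ be the Jacobian, with principal polarization $\theta$. We identify it with each $\Pic^jC$ using $o$. Let $\delta$ be the line bundle of alternating functions on $C^{(j)}$, so that $K_{C^{(j)}}=K_C^{(j)}\otimes\delta$. Suppose that a line bundle $N$ has $h^0(N)=j$ and $h^1(N)=0$. Then the determinant of $H^0(N)\to H^0(N|_D)$ is a section $\vartheta_N$ of $N^{(j)}\otimes\delta$. Its divisor is the pullback of the theta divisor $\Theta_N=\{D\mid h^0(N(-D))>0\}\subseteq\J$.

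\begin{prop}\label{class.prop}
If $m=2\chi$, then $H^{m-g}(\W_m)\neq0$.
\end{prop}

\begin{proof}
Let $N$ be a line bundle of degree $d$, so that $h^0(N)=\chi$. We construct maps $\cL\to\W_m\to\mathcal N$ whose composite is non-zero on $H^{m-g}$ for a suitable $N$.

Let $\cL=(L^{(\chi)}\boxtimes L^{(\chi)})(-2\Delta(D_1,D_2))$ on $C^{(\chi)}\times C^{(\chi)}$. Place it in the summand of $\Gamma^m\cV$ with $\chi$ factors $v$ and $\chi$ factors $v^-=e_{\bar3}\wedge e_{\bar2}\wedge e_{\bar1}$. The tensors $v\otimes v$ and $v^-\otimes v^-$ lie in $V_0$. An alternating function divisible by $(z_1-z_2)^2$ is divisible by $(z_1-z_2)^3$. So $\cL\subseteq\W_m$ by~\eqref{diag.eqn}.

Evaluation at $z\in C$ gives a map $\C^6\to\C^6\otimes H^0(N)^*\otimes N_z$. Apply its third exterior power at $z_i$ to the $i$th tensor factor, and take the exterior product. Since $3m=6\chi$, the result lies in the top exterior power. This sends sections of $\Gamma^m\cV$ to alternating sections of $(L\otimes N^3)^{\boxtimes m}$. Locally a section of the cone is $f=s_1\wedge s_2\wedge s_3$. The image of $f^{\otimes m}$ is then an exterior product of three factors, one for each $s_a$, and each is alternating in the $z_i$. It is therefore divisible by the cube of the Vandermonde determinant. We obtain a map
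\[
\W_m\to\mathcal N:=(L\otimes N^3)^{(m)}\otimes\delta^3 .
\]

On $v^{\otimes\chi}\otimes(v^-)^{\otimes\chi}$, the exterior product is the cube of the product of the two evaluation determinants. Let $\Delta$ denote a local equation of $\Delta(D_1,D_2)$, the ramification divisor of $C^{(\chi)}\times C^{(\chi)}\to C^{(m)}$. Dividing by the cube of the Vandermonde determinant, we see that the composite $\cL\to\mathcal N$ sends $\Delta^2\psi$, up to a unit, to the trace of
\[
\psi\,\vartheta_N(D_1)^3\,\vartheta_N(D_2)^3/\Delta .
\]
Thus it is multiplication by $\vartheta_N^3\boxtimes\vartheta_N^3$, followed by the trace map of the relative dualizing sheaf.

We have $\mathcal N\otimes K_{C^{(m)}}^{-1}=(L\otimes N^3\otimes K_C^{-1})^{(m)}\otimes\delta^2$, and $4d-2g+2=2(m+g-1)$. So this bundle is the pullback of a line bundle $\mathcal T_N$ of class $2\theta$ on $\J$. Let $s:\J\times\J\to\J$ be the sum. Then $K_{C^{(\chi)}\times C^{(\chi)}}\otimes\cL^{-1}$ is the pullback of
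\[
\mathcal R:=s^*\mathcal T_N^{-1}\otimes\bigl(\cO(3\Theta_N)\boxtimes\cO(3\Theta_N)\bigr),
\]
which is consequently independent of $N$. The Abel--Jacobi maps here are projective bundles. Hence the Serre dual of $H^{m-g}(\cL)\to H^{m-g}(\mathcal N)$ is the map
\begin{equation}\label{theta.eqn}
H^g(\J,\mathcal T_N^{-1})\to H^g(\J\times\J,\mathcal R)
\end{equation}
given by pullback and multiplication by the theta functions.

The base change of $s$ by $[2]:\J\to\J$ is the first projection, via the isogeny $(x,y)\mapsto(x+y,x-y)$. This isogeny pulls $\mathcal R$ back to the class $(-2\theta)\boxtimes6\theta$. So $Rs_*\mathcal R$ is a vector bundle $\mathcal U$, and $[2]^*\mathcal U$ is a sum of anti-ample line bundles. For every $\alpha\in\Pic^0\J$, both $\mathcal U\otimes\alpha$ and $\mathcal T_N^{-1}\otimes\alpha$ thus have cohomology only in degree $g$. The theta functions define a non-zero map $\mathcal T_N^{-1}\to\mathcal U$. Its Fourier--Mukai transform is a non-zero map of vector bundles, since the transform is an equivalence~\cite{Mu}. Therefore
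\[
H^g(\J,\mathcal T_N^{-1}\otimes\alpha)\to H^g(\J\times\J,\mathcal R\otimes s^*\alpha)
\]
is non-zero for some $\alpha$.

Let $\varphi_\theta:\J\to\Pic^0\J$ be the polarization isomorphism. Translation by $(\tau,\tau)$ multiplies $\mathcal R$ by $s^*\varphi_\theta(3\tau-4\tau)$. So one such translation carries $\mathcal R\otimes s^*\alpha$ to $\mathcal R$. It carries $\Theta_N$ to $\Theta_{N'}$, for another line bundle $N'$ of degree $d$. The non-zero map above then becomes~\eqref{theta.eqn} for $N'$.
\end{proof}

\subsection{Proof of Theorem~\ref{notkoszul.thm}}

Suppose that $R=B$ is Koszul. By Lemmas~\ref{bar.lem}(2) and~\ref{top.lem} and induction on $m$, the sheaf $\W_m$ has no higher cohomology for $m<2\chi$. For $m=2\chi$, Lemma~\ref{bar.lem}(2) then gives $H^{m-g}(\W_m)=0$, because $1\leq m-g\leq m-3$. This contradicts Proposition~\ref{class.prop}.

An algebra with a quadratic Gr\"obner basis is Koszul. So is an algebra with straightening law on a doset, whose standard monomials are a Poincar\'e--Birkhoff--Witt basis in the sense of~\cite{Pr}. This gives the remaining assertions.\qed

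\medskip
The hypothesis $g\geq3$ is essential to this argument: for $g\leq2$, a class in $H^{m-g}$ lies outside the range of Lemma~\ref{bar.lem}(2). It is natural to ask whether $R$ is Koszul in large degree for every curve of genus one or two.

\begin{thebibliography}{99}
\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983).
\bibitem{BF1} A. Braverman and M. Finkelberg, \emph{Semi-infinite Schubert varieties and quantum $K$-theory of flag manifolds}, J. Amer. Math. Soc. \textbf{27} (2014).
\bibitem{BF2} A. Braverman and M. Finkelberg, \emph{Weyl modules and $q$-Whittaker functions}, Math. Ann. \textbf{359} (2014).
\bibitem{Ca} J. Campbell, \emph{A resolution of singularities for Drinfeld's compactification by stable maps}, J. Algebraic Geom. \textbf{28} (2019); arXiv:1606.01518.
\bibitem{CFK} V. Chari, G. Fourier, and T. Khandai, \emph{A categorical approach to Weyl modules}, Transform. Groups \textbf{15} (2010); arXiv:0906.2014.
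\bibitem{CCH} D. Cheong, I. Choe, and G. H. Hitching, \emph{Irreducibility of Lagrangian Quot schemes over an algebraic curve}, arXiv:1804.00052.
\bibitem{DL} C. De Concini and V. Lakshmibai, \emph{Arithmetic Cohen-Macaulayness and arithmetic normality for Schubert varieties}, Amer. J. Math. \textbf{103} (1981).
\bibitem{DFMM} I. Dumanski, E. Feigin, I. Makedonskyi, and I. Makhlin, \emph{On reduced arc spaces of toric varieties}, arXiv:2208.10432.
\bibitem{FS} B. Feigin and A. Stoyanovsky, \emph{Quasi-particles models for the representations of Lie algebras and geometry of flag manifold}, arXiv:hep-th/9308079.
\bibitem{FM} E. Feigin and I. Makedonskyi, \emph{Semi-infinite Pl\"ucker relations and Weyl modules}, arXiv:1709.05674.
\bibitem{Ka1} S. Kato, \emph{Demazure character formula for semi-infinite flag varieties}, Math. Ann. \textbf{371} (2018); arXiv:1605.04953.
\bibitem{Ka2} S. Kato, \emph{Frobenius splitting of Schubert varieties of semi-infinite flag manifolds}, Forum Math. Pi \textbf{9} (2021), e5.
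\bibitem{Ka3} S. Kato, \emph{Loop structure on equivariant $K$-theory of semi-infinite flag manifolds}, arXiv:1805.01718.
\bibitem{KNS} S. Kato, S. Naito, and D. Sagaki, \emph{Equivariant $K$-theory of semi-infinite flag manifolds and the Pieri--Chevalley formula}, Duke Math. J. \textbf{169} (2020).
\bibitem{KMM} Y. Kawamata, K. Matsuda, and K. Matsuki, \emph{Introduction to the minimal model problem}, Algebraic geometry (Sendai, 1985), Adv. Stud. Pure Math. \textbf{10}, 1987.
\bibitem{KP} B. Kim and R. Pandharipande, \emph{The connectedness of the moduli space of maps to homogeneous spaces}, Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001.
\bibitem{Ma} I. Makedonskyi, \emph{Semi-infinite Pl\"ucker relations and arcs over toric degeneration}, arXiv:2006.04172.
\bibitem{Mu} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981).
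\bibitem{Na} K. Naoi, \emph{Weyl modules, Demazure modules and finite crystals for non-simply laced type}, Adv. Math. \textbf{229} (2012); arXiv:1012.5480.
\bibitem{PR} M. Popa and M. Roth, \emph{Stable maps and Quot schemes}, Invent. Math. \textbf{152} (2003).
\bibitem{Pr} S. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. \textbf{152} (1970).
\bibitem{Ro} J.-E. Roos, \emph{Commutative non-Koszul algebras having a linear resolution of arbitrarily high order}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{316} (1993).
\bibitem{Ru} J. Ruffo, \emph{Quasimaps, straightening laws, and quantum cohomology for the Lagrangian Grassmannian}, Algebra Number Theory \textbf{2} (2008); arXiv:0806.0834.
\bibitem{SS} F. Sottile and B. Sturmfels, \emph{A sagbi basis for the quantum Grassmannian}, J. Pure Appl. Algebra \textbf{158} (2001).
\end{thebibliography}

\end{document}
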